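# Exponential versus Stretched-Exponential Selftrapping: Tunneling Time of an Anharmonic Polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of a selftrapped state is usually taken to grow exponentially with the polaron binding energy, and numerical work has suggested that this survives strong anharmonicity. We settle the question for a two-site system coupled to a Pöschl-Teller oscillator. We prove an asymptotic formula for the tunnel splitting, prefactor included. Its error bound is uniform from the square well to the harmonic oscillator, and from the nonadiabatic to the adiabatic regime. Except in the harmonic limit, the logarithm of the tunneling time ultimately grows only as the square root of the binding energy. We also prove that selftrapping lasts until this time, and find the time scale and envelope with which the semiclassical oscillations collapse.

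## I. Introduction

Studies of the quantum dimer [1] have shown that the selftrapping predicted by the semiclassical approximation is temporary, since the dressed quasiparticle eventually tunnels. For harmonic vibrations the tunneling time $\tau$ is exponential in the binding energy $E_b$, and separate formulas describe the nonadiabatic and adiabatic limits [2].

Raghavan, Bishop and Kenkre (RBK) [3] asked how much of this depends on harmonicity. They used a Pöschl-Teller oscillator with lowest excitation energy $\omega_0$, whose parameter $\lambda$ runs from the box, $\lambda=1$, to the harmonic oscillator, $\lambda=\infty$. From numerical results they concluded that selftrapping persists and that $\tau$ stays exponential in $E_b$ even for the box. Nonlinear polaron models have since been studied by numerical and approximate methods [4], but we know of no analytic test of this conclusion.

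Three lines of work come close. Benderskii, Vetoshkin and Kats [5] treat tunneling between crossing parabolas by formal matching, with a Gamma-function crossing factor that goes back to Ovchinnikova. That factor appears below as $G(\nu)$, and its form is not new. Rigorous double-well theory [6] assumes a scalar leading potential with fixed nondegenerate minima. Rigorous treatments of crossing levels [7] take the off-diagonal coupling to vanish with the semiclassical parameter. None of these covers the RBK model, in which the wave packet is pressed against a wall and the hopping may be comparable to $E_b$.

We obtain the splitting in all these regimes at once, Eq. (9). One consequence is
$$\ln (V\tau)\asymp\min\left\{E_b/\omega_0,\ \sqrt{\lambda E_b/\omega_0}\right\},\tag{1}$$
where $V$ is the hopping and $\asymp$ means that the ratio lies between two positive constants. The exponential law therefore holds only while $E_b=O(\lambda\omega_0)$.

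## II. Anharmonic polaron - Tunnel splitting

### A. Hamiltonian and main result

With $\hbar=1$, the RBK Hamiltonian is
$$H=\epsilon\left[-\partial_z^2+\lambda(\lambda-1)\tan^2z\right]+f\sigma_z\sin z+V\sigma_x,\qquad \epsilon=\frac{\omega_0}{2\lambda+1},\quad f=g\omega_0\sqrt{\lambda+\tfrac12}.$$
Here $g$ is the coupling constant and $\sigma_z$ is the population difference of the two sites. Dirichlet conditions hold at $z=\pm\pi/2$.

Put $m=\lambda-\frac12$ and $x=-\sin z$, divide the wave function by $\cos^{1/2}z$, and conjugate with $\sigma_z$. Up to a constant, $H$ becomes
$$\epsilon\left[-\partial_x(1-x^2)\partial_x+\frac{m^2}{1-x^2}\right]-fx\sigma_z-V\sigma_x.\tag{2}$$
The lower eigenvalue of the potential is convex in $x^2$. We assume $f^2>2\epsilon m^2V$, so that it has two minima $\pm x_0$, fixed by
$$2\epsilon m^2\sqrt{f^2x_0^2+V^2}=f^2(1-x_0^2)^2.\tag{3}$$
Define
$$\mathcal E=fx_0,\quad a=x_0^2,\quad b=V/\mathcal E,\quad h=\sqrt{\epsilon/(fx_0^3)},\quad R_0=\sqrt{1+b^2},\quad p_0=1/R_0 .$$
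The number $p_0$ is the population difference at the minimum. Equation (3) gives
$$1-a=\sqrt{2R_0}\,mah,\qquad \mathcal E=\frac{2R_0\epsilon m^2a}{(1-a)^2},\qquad h^2=\frac{g^2\omega_0^3}{2\mathcal E^3}.\tag{4}$$
In particular $1-a\ge h/2$ for small $h$. The harmonic limit is included as $a=0$, $\mathcal ER_0=g^2\omega_0$.

Let $\xi=x/x_0$, so that $|\xi|<\ell=a^{-1/2}$. Up to a constant, (2) equals $\mathcal EL$, where
$$L=-h^2\partial_\xi P\partial_\xi+M,\qquad M=w-\Sigma,\qquad \Sigma=\xi\sigma_z+b\sigma_x,\tag{5}$$
$$P=1-a\xi^2,\qquad w=R_0-\frac{(1-a)(1-\xi^2)}{2R_0P}.$$
Write $(\xi,b)=R(\cos\vartheta,\sin\vartheta)$. The matrix $M$ has eigenvalues $W=w-R$ and $W+2R$. Its eigenvectors are $n=(\cos\frac\vartheta2,\sin\frac\vartheta2)$ and $n_\perp=(-\sin\frac\vartheta2,\cos\frac\vartheta2)$. Since $R_0-R=(1-\xi^2)/(R_0+R)$,
$$W=\frac{\beta^2}{P},\qquad \beta=(\xi^2-1)Q,\qquad Q=\left\{\frac1{2R_0}\left[a+\frac{P}{(R_0+R)^2}\right]\right\}^{1/2}.\tag{6}$$
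The function $Q$ is regular at the wall, which is what makes a treatment uniform in $\lambda$ possible. For $\xi\ge0$ define
$$e_0=\beta'(1),\qquad \Phi=\int_1^\xi\frac\beta P,\qquad A=\exp\int_1^\xi\frac{e_0-\beta'}{2\beta},\tag{7}$$
$$S=\frac{2\Phi(0)}h,\qquad \nu=\frac{b^2}{4hQ(0)},\qquad G(\nu)=\frac{\sqrt{2\pi\nu}\,\nu^\nu e^{-\nu}}{\Gamma(1+\nu)}.\tag{8}$$
Stirling's series gives $G(\infty)=1$, $G(\nu)\asymp\min(1,\sqrt\nu)$ and $|\nu G'/G|\le C/(1+\nu)$.

The operator $L$ commutes with the parity $(\Pi\psi)(\xi)=\sigma_x\psi(-\xi)$. Let $E_\pm$ and $\psi_\pm$ be the lowest eigenvalue and normalized eigenvector in each parity sector. The splitting is $\Delta=\mathcal E(E_--E_+)$, and $\tau=\pi/\Delta$.

Our main result is the following. *Fix $B>0$. For all $1\le\lambda\le\infty$, all $0<b\le B$ and all $h\le h_0(B)$,*
$$\boxed{\;\Delta=4\mathcal E\,Q(0)A(0)^2\sqrt{\frac{he_0}{\pi(1-a)}}\;G(\lambda-\tfrac12)\,G(\nu)\,e^{-S}\left[1+O(\sqrt h)\right],\;}\tag{9}$$
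*with an error constant that depends only on $B$.*

The wall and the level crossing thus correct the adiabatic formula through the same function $G$. The condition $b\le B$ says that $p_0$ stays away from zero. By Sec. II F, $h\to0$ means $E_b/\omega_0\to\infty$.

Below, $c$ and $C$ are positive constants depending only on $B$, and $I=[\frac18,\min(2,\ell)]$. Three uniform properties follow from (5) and (6):

- (i) $Q\asymp1$ on $[0,\min(2,\ell)]$, and each derivative of $Q$ is bounded on $I$.
- (ii) $w$ is even, and it and each of its derivatives are bounded on $|\xi|\le\frac78$.
- (iii) For each $d>0$, $W\ge c_d>0$ wherever $\big||\xi|-1\big|\ge d$.

### B. A single well

We use localization and weighted estimates in the manner of Ref. [6], arranged so that they remain uniform at the wall.

*Normalization.* Let $\mu=e^{-2\Phi/h}$, $Z=\int_I\mu$ and $\varsigma_0^2=h(1-a)/(2e_0)$. We show that
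$$Z=\frac{\sqrt{2\pi}\,\varsigma_0}{G(m)}[1+O(\sqrt h)],\qquad \int_I|\xi-1|^j\mu\le C_jZ\varsigma_0^j.\tag{10}$$
Set
$$u=\frac{1-x_0\xi}{1-x_0},\qquad \tilde m=\frac{2e_0\sqrt{2R_0}}{(1+x_0)^2}\,m,\qquad \Xi=\tilde m(u-1-\ln u).$$
For $a=0$ take $\Xi=e_0(\xi-1)^2/h$.

The ratio $2\Phi'/(h\Xi')$ is proportional to $(1+\xi)Q/(1+\sqrt a\,\xi)$ and equals 1 at $\xi=1$. Hence $2\Phi/h\ge c\Xi$ and $|\mu-e^{-\Xi}|\le C|\xi-1|e^{-c\Xi}$ on $I$. Since $\tilde m\asymp m\ge\frac12$ and $u-1-\ln u\ge c\min\{(u-1)^2,|u-1|\}$, we have $\int|\xi-1|^je^{-c\Xi}\le C_j\varsigma_0^{j+1}$.

Euler's integral gives $\int_{-\infty}^\ell e^{-\Xi}=\sqrt{2\pi}\varsigma_0/G(\tilde m)$. Finally, $\tilde m/m=1+O(1-a)$, so $\ln[G(\tilde m)/G(m)]=O((1-a)/m)=O(h)$. This proves (10). It also shows that each moment of $(\xi-1)/\varsigma_0$ is the same, up to $O(\sqrt h)$, under the normalized weights $\mu$ and $e^{-\Xi}$.

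*Gap.* We remove the left well by adding $Y=\mathbf 1_{\{\xi<-3/4\}}\,\mathrm{diag}(0,1)$. For $\xi<-\frac34$ we have $\vartheta\ge\pi/2$, so $2R\,n_\perp n_\perp^T+Y\ge1-1/\sqrt2$. Thus $M+Y\ge c_d$ for $|\xi-1|\ge d$. We claim that the second eigenvalue of $L+Y$, and of $L$ in either parity sector, satisfies
$$E^{(2)}\ge h(e_0+c).\tag{11}$$

Let $\xi_c=1-ah/e_0+O(h^2)$ be the zero of $\beta+ah\xi$ in $I$. On $I$,
$$(P\mu)'=-\frac2h(\beta+ah\xi)\mu,\qquad \frac{\beta+ah\xi}{\xi-\xi_c}\ge c .$$
Integrate $[F(\xi)-F(\xi_c)]^2\le(\xi-\xi_c)\int_{\xi_c}^\xi F'^2$ against $\mu$ and exchange the integrals. This gives $\int F^2\mu\le Ch\int PF'^2\mu$ whenever $\int F\mu=0$.

Now let $\psi=vn+v_\perp n_\perp$ be supported in $|\xi-1|<d$, with $v=F\sqrt\mu$ and $\int F\mu=0$. Then
$$\int (h^2Pv'^2+Wv^2)=\int(h^2PF'^2+h\beta'F^2)\mu\ge h(e_0+c-Cd)\|v\|^2 .$$
Also $|\psi'|^2\ge(1-h)v'^2-Cv_\perp^2/h$. The last term is absorbed by the potential $2Rv_\perp^2$. For a fixed small $d$ we obtain $\langle\psi,L\psi\rangle\ge h(e_0+c)\|\psi\|^2$.

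A symmetric quadratic partition of unity on the scale $d$ costs only $O(h^2)$. The bound therefore holds globally under one linear condition per well. In a parity sector the two conditions coincide. The min-max principle gives (11).

*Ground state.* Let $E$ and $\phi$ be the ground energy and normalized ground state of $L+Y$. For $b>0$ the off-diagonal potential is negative, so both components of $\phi$ are strictly positive. Take a smooth cutoff $\chi$ supported in $(\frac18,2)$ and equal to 1 on $[\frac14,\frac32]$, and put $\varphi=\chi\sqrt{\mu/Z}$. We show that
$$E=he_0+O(h^2),\qquad \|\phi-\varphi n\|\le C\sqrt h,\tag{12}$$
$$\phi=Z^{-1/2}Ae^{-\Phi/h}[n+O(\sqrt h)]\ \text{ on }[\tfrac12,\tfrac34],\qquad \phi_2(\tfrac34)\le bh^{-C}\phi_1(\tfrac34).\tag{13}$$

We start from
$$e^{\Phi/h}Le^{-\Phi/h}=2R\,n_\perp n_\perp^T+h(2\beta\partial+\beta')-h^2\partial P\partial.\tag{14}$$
Solve its eigenvalue equation in series $\sum h^j\mathbf A_j$ and $h\sum h^je_j$, with $\mathbf A_0=An$. At order $h^{j+1}$, the $n_\perp$ component fixes $n_\perp\cdot\mathbf A_{j+1}$ algebraically. For $j\ge1$ the $n$ component reads
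$$2\beta A\,(n\cdot\mathbf A_j/A)'=e_jA+\text{known terms}.$$
Choose $e_j$ so that the right side vanishes at the simple zero $\xi=1$ of $\beta$, and integrate from there. By (i), every coefficient has bounded derivatives on $I$.

Truncate at order $N+2$, with $N$ fixed below, and set $\tilde\phi=\varphi\sum h^j\mathbf A_j$. At the wall $e^{-\Phi/h}\propto(\ell-\xi)^{m/2}$, which corresponds to $\cos^\lambda z$, so the boundary condition holds. By (10), $\|\tilde\phi-\varphi n\|=O(\sqrt h)$, and the residual has norm $O(h^{N+3})$. With (11) this proves (12). It also locates $E$ to within $O(h^{N+3})$ and gives $\|\eta\|=O(h^{N+2})$ for $\eta=\tilde\phi-\langle\phi,\tilde\phi\rangle\phi$. These statements hold for $b=0$ as well.

For (13), put $\Psi=\Phi-Nh\ln[1+\Phi/(Nh)]$ on $[\frac13,1]$ and extend it by constants. On that interval $W\ge c\Phi$, because $(1-\xi^2)/P$ decreases. Therefore $W-P\Psi'^2\ge cNh\Phi/(\Phi+Nh)$ there.

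For a fixed large $N$, the matrix $M+Y-E-P\Psi'^2$ is thus at least $h$ wherever $\Psi>Nh$, and at least $-Ch$ everywhere. Integration by parts gives, for any $\psi$ in the domain,
$$h^2\|\sqrt P(e^{\Psi/h}\psi)'\|^2+h\|e^{\Psi/h}\psi\|^2\le Ch\|\psi\|^2+Ch^{-1}\|e^{\Psi/h}(L+Y-E)\psi\|^2.$$
For $\psi=\eta$ the right side is $O(h^{2N+4})$, since $Z\ge ch$ and $\Psi\le\Phi-c$ where $\chi'\ne0$. Sobolev's inequality gives $|\eta|\le Che^{-\Phi/h}$ on $[\frac12,\frac34]$, which proves the first part of (13).

For $\psi=\phi$ we get $\|e^{\Psi/h}\phi\|\le C$. Apply the same integration by parts to
$$(-h^2\partial P\partial+M_{22}+Y_{22}-E)\phi_2=b\phi_1 .$$
Its potential exceeds $P\Psi'^2+c$ everywhere. Hence $e^{\Psi/h}\phi_2\le Cb/h$ at $\xi=\frac34$, which completes (13).

### C. Under the barrier

For $|\xi_1|\le\frac34$, minimize
$$\int_{-\ell}^{\xi_1}\left[h^2P|\psi'|^2+\psi\cdot(M+Y-E)\psi\right]$$
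subject to $\psi(\xi_1)=v$. Write the minimum as $hP\,v\cdot K(\xi_1)v$, with $K$ symmetric.

The potential in this form is at least $c$. A trace inequality and a linear trial function on $[\xi_1-h,\xi_1]$ give $c\le K\le C$. Deleting $b\sigma_x$ changes the form by a relative amount $O(b)$ and makes $K$ diagonal, so $K_{12}=O(b)$. The minimizers solve the eigenvalue equation, and $\phi$ is one of them. Hence
$$h\phi'=K\phi,\qquad h(PK)'+PK^2=M-E,\qquad \int_{-\ell}^{\xi_1}|\phi|^2\le Ch|\phi(\xi_1)|^2.\tag{15}$$

Define
$$K_0=\sqrt{M/P}=\alpha-\gamma\Sigma,\qquad \alpha=\tfrac12\operatorname{tr}K_0,\qquad \gamma=1/(2P\alpha),$$
and let $K_1$ solve $P(K_0K_1+K_1K_0)=-(PK_0)'-e_0$. Since $M\ge c$ here, these matrices have bounded derivatives even at the crossing $\xi=0$.

The difference $\Theta=P(K-K_0-hK_1)$ obeys $h\Theta'+K\Theta+\Theta(K_0+hK_1)=O(h^2)$. Its Hilbert-Schmidt norm contracts at rate $c/h$, so $\Theta=O(h^2)$ for $\xi\ge-\frac58$. The off-diagonal part of (15) is $h(PK_{12})'+(\operatorname{tr}K)PK_{12}=-b$, and it contracts in the same way. On $[0,\frac34]$ we obtain
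$$K=K_0+hK_1+O(h^2),\qquad K_{12}=-\gamma b\,[1+O(h)].\tag{16}$$
There $PK_0n=-\beta n$, which implies $n\cdot K_0n=-\Phi'$ and $n\cdot K_1n=A'/A$.

Write $\phi=|\phi|(\cos\frac\theta2,\sin\frac\theta2)$. Integrating $h(\ln|\phi|)'=\phi\cdot K\phi/|\phi|^2$ from $\frac12$ to 0 and using (13) gives
$$\ln|\phi(0)|=\ln\left[Z^{-1/2}A(0)e^{-S/2}\right]-J+O\Big(\sqrt h+\int_0^{1/2}|\theta-\vartheta|\Big),\tag{17}$$
$$J=\frac1h\int_0^{1/2}\gamma R\,[1-\cos(\theta-\vartheta)]\,d\xi .$$

### D. The crossing

We compare $\phi$ with a solution of the imaginary-time Landau-Zener equation $h\mathbf u'=-\gamma_0\Sigma\mathbf u$, where $\gamma_0=\gamma(0)$. In terms of parabolic cylinder functions [8], a positive solution is
$$\mathbf u=\big(D_{-\nu_*}(q),\ \sqrt{\nu_*}\,D_{-\nu_*-1}(q)\big),\qquad q=\xi\sqrt{2\gamma_0/h},\qquad \nu_*=\frac{\gamma_0b^2}{2h}.$$
We use $D_{-\nu}(q)\sim q^{-\nu}e^{-q^2/4}$ as $q\to\infty$, and $D_{-\nu}(0)=2^{-\nu/2}\sqrt\pi/\Gamma(\frac{1+\nu}2)$.

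Define the angle $\theta_*$ of $\mathbf u$ as $\theta$ was defined for $\phi$. Let $J_*$ be $J$ with $\gamma_0$, $\theta_*$ and upper limit $\infty$. Then
$$J_*=\lim_{q\to\infty}\left[\int_0^q\sqrt{\tfrac14q_1^2+\nu_*}\,dq_1+\ln\frac{|\mathbf u(q)|}{|\mathbf u(0)|}\right]=\frac{\nu_*}2(1-\ln\nu_*)-\ln|\mathbf u(0)| .$$
The values at zero and the duplication formula yield
$$e^{-2J_*}\sin\theta_*(0)=G(\nu_*),\qquad \sin\theta_*(0)\asymp\frac b{b+\sqrt h}.\tag{18}$$
Since $\alpha(0)=Q(0)+\gamma_0b$, we have $\ln(\nu_*/\nu)=O(b)$. Thus $\ln[G(\nu_*)/G(\nu)]=O(b/(1+\nu))=O(\sqrt h)$.

To justify the comparison, put $\rho=R+\sqrt h$. Suppose that $hv'=\Lambda v+F$ on $[0,\xi_1]$, where $\Lambda\ge cR-h\Lambda_1$, $\Lambda_1\ge0$ and $\int\Lambda_1\le C$. We have $\int_\xi^sR\ge\max\{R(\xi)(s-\xi),(s^2-\xi^2)/2\}$. Variation of constants therefore gives
$$|v(\xi)|\le C|v(\xi_1)|e^{-c(\xi_1^2-\xi^2)/h}+\frac C{\rho(\xi)}\sup_{[\xi,\xi_1]}|F|.\tag{19}$$
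The same upper bound holds for positive $v$ with $hv'\ge\Lambda v+F$.

Let $y=\tan\frac\theta2$, $y_*=\tan\frac{\theta_*}2$ and $y_a=\tan\frac\vartheta2=b/(R+\xi)$. Then
$$hy'=K_{12}(1-y^2)+(K_{22}-K_{11})y,\qquad hy_*'=\gamma_0(by_*^2+2\xi y_*-b).$$
We apply (19) three times.

First, (16) and $y^2\ge2y-1$ give $hy'\ge(cR-Ch)y-Cb$. With (13) this implies $y\le Cb/\rho$ on $[0,\frac58]$. Starting from infinity, we likewise get $y_*\le Cb/\rho$ on $[0,\infty)$.

Second,
$$h(y_*-y_a)'=\gamma_0(by_*+R+\xi)(y_*-y_a)+hy_a/R .$$
Hence $|y_*-y_a|\le Chb/(R^2\rho)$. As both functions are bounded, also $|y_*-y_a|\le Ch/\rho^2$.

Third,
$$h(y-y_*)'=\gamma(2\xi+by+by_*)(y-y_*)+(\gamma-\gamma_0)(by_*+R+\xi)(y_*-y_a)+O(hb/\rho).$$
The middle term is $O(hb/\rho)$, because $|\gamma-\gamma_0|\le C\xi$. Since $by_a=R-\xi$, the coefficient of $y-y_*$ is at least $cR-Chb/\rho^2$, and $\int_0^\infty b/\rho^2\le\pi/2$. So (19) applies, and on $[0,\frac12]$
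$$|\theta-\theta_*|\le Chb/\rho^2,\qquad |\theta-\vartheta|+|\theta_*-\vartheta|\le Ch/\rho^2.\tag{20}$$

The integrands of $J$ and $J_*$ therefore differ by $O(h/\rho^2)$, whose integral is $O(\sqrt h)$. The part of $J_*$ beyond $\frac12$ is $O(h)$. By (18) and (20), $\sin\theta(0)=\sin\theta_*(0)[1+O(\sqrt h)]$. Equation (17) becomes
$$|\phi(0)|^2\sin\theta(0)=Z^{-1}A(0)^2G(\nu)e^{-S}[1+O(\sqrt h)].\tag{21}$$

### E. Coupling of the wells

Since $\Delta$ vanishes with $b$, we need an error bound that carries the same factor:
$$\|Y\phi\|\le b\,|\phi(0)|e^{-c/h}.\tag{22}$$
By (15), $|\phi(\xi)|\le|\phi(0)|e^{c\xi/h}$ on $[-\frac34,0]$. Integrate $h\phi_2'=K_{22}\phi_2+K_{12}\phi_1$ backward from $\phi_2(0)\le Cbh^{-1/2}|\phi(0)|$. This bounds $\phi_2$ and $h\phi_2'$ at $-\frac34$ by $b|\phi(0)|e^{-c/h}$. On $(-\ell,-\frac34)$, the equation for $\phi_2$ gives
$$c\|\phi_2\|^2\le b\|\phi_1\|\|\phi_2\|+h^2(P\phi_2\phi_2')(-\tfrac34).$$
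With the last bound in (15), this proves (22).

Take the trial states $\phi\pm\Pi\phi$. Their residuals under $L-E$ are $-(1\pm\Pi)Y\phi$. By (13) and (15), $\langle\phi,\Pi\phi\rangle=O(e^{-c/h})$.

Temple's inequality [9] states that the Rayleigh quotient exceeds the lowest eigenvalue by at most the energy variance divided by the distance from the quotient up to the second eigenvalue. With (11) it gives
$$E_\pm=E\mp\langle\Pi\phi,Y\phi\rangle[1+O(e^{-c/h})]+O(\|Y\phi\|^2/h).\tag{23}$$
The gap also gives $\psi_\pm=(1\pm\Pi)\phi/\sqrt2+O(e^{-c/h})$.

Green's formula on $\xi<0$, as in Herring's method [10], yields
$$\langle\Pi\phi,Y\phi\rangle=2h^2\phi'(0)\cdot\sigma_x\phi(0)=2h|\phi(0)|^2\left[\tfrac12\operatorname{tr}K\,\sin\theta+K_{12}\right]_{\xi=0}.$$
By (16), the bracket equals $Q(0)\sin\theta-\gamma_0b(1-\sin\theta)+O(h)(\sin\theta+b)$. At $\xi=0$ we have $\vartheta=\pi/2$, so $1-\sin\theta\le Ch^2/\rho^4$, while $\sin\theta\asymp b/\rho$. The bracket is thus $Q(0)\sin\theta(0)[1+O(\sqrt h)]$.

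By (22), the last term of (23) is exponentially smaller than the second. Inserting (21) and (10) proves (9).

### F. Dependence on the binding energy

As in RBK, $E_b$ is computed with the hopping frozen: it is the lowering of the ground energy by the coupling at $V=0$. Bars denote values at $V=0$.

By (3), $\bar x_0/(1-\bar a)^2=R_0x_0/(1-a)^2$. Hence $\bar a/a$, $(1-a)/(1-\bar a)$, $\bar{\mathcal E}/\mathcal E$ and $h/\bar h$ all lie in $[1,R_0^2]$. The uncoupled ground energy of (2) is $\epsilon m(m+1)$. At $b=0$, adding $Y$ leaves the ground energy of $L$ unchanged. Equations (4) and (12) then give
$$E_b=\bar{\mathcal E}\left[\tfrac12(1+\bar a)+O(h)\right]\asymp\mathcal E .$$

Since $\epsilon m\asymp\omega_0$, Eq. (4) shows that $E_b/\omega_0\asymp ma/(1-a)^2$ and $S\asymp1/h\asymp ma/(1-a)$. Equation (9) gives $\ln(V\tau)=S+O(\ln S)$. Considering $a\le\frac12$ and $a\ge\frac12$ separately proves (1).

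*The crossover in closed form.* Let $g\to\infty$ with $V/\omega_0$ bounded. Equation (3) gives $\mathcal E\ge cg\omega_0$, and (4) gives $\mathcal Eh\ge c\omega_0$. Thus $h=O(g^{-1/2})$ and $b=O(h)$, uniformly in $\lambda$.

Replacing $Q$, $P$ and $h$ by their values at $V=0$ changes $S$ by
$$O\Big(h^{-1}\int_0^1(b^2+R-\xi)\,d\xi\Big)=O(h|\ln h|).$$
It changes $Q(0)$, $e_0$ and $A(0)$ by $O(b)$. Moreover $G(\nu)=\sqrt{2\pi\nu}\,[1+O(h|\ln h|)]$.

At $V=0$ we have $\beta=(\xi-1)s/\sqrt2$, where $s=\sqrt{1+\bar a+2\bar a\xi}$ runs from $s_0=\sqrt{1+\bar a}$ to $s_1=\sqrt{1+3\bar a}$. The integrals (7) are rational in $s$:
$$A(0)^2=\frac{4s_1^3}{s_0(s_0+s_1)^2},\qquad \int\frac{(1-\xi)s}P\,d\xi=\frac{2s}{\bar a}+\frac{1-\bar a}{2\bar a}\ln\frac{2s-s^2-1+\bar a}{2s+s^2+1-\bar a}.$$
Therefore
$$\frac\Delta{2V}=\frac{4s_1^{7/2}\,G(m)\,e^{-\bar S}}{s_0^{1/2}(s_0+s_1)^2\sqrt{1-\bar a}}\,[1+O(\sqrt h)],\tag{24}$$
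$$\bar S=m\left[\frac{4(s_1-s_0)}{1-\bar a}+\ln\frac{(1-\bar a)(1+s_0)^2}{(1+\bar a+s_1)^2}\right].$$

As $\lambda\to\infty$ at fixed $g$, we have $\bar a\to0$ and $\bar S\sim m\bar a\to g^2$. This recovers Holstein's $\Delta\simeq2Ve^{-g^2}$.

At fixed finite $\lambda$, put $k=g^{1/2}(\lambda+\frac12)^{3/4}$. Then $m/(1-\bar a)=k+m/4+O(1/k)$, and (24) becomes
$$\frac\Delta{2V}\sim\frac{2^{3/4}\sqrt{\pi/k}}{\Gamma(\lambda+\frac12)}\left[16(\sqrt2-1)^2k\right]^{\lambda+1/2}e^{-(8-4\sqrt2)k}.$$
Since $E_b\sim f$,
$$\ln(V\tau)\sim(8-4\sqrt2)\sqrt{(\lambda+\tfrac12)E_b/\omega_0}.\tag{25}$$
The linear dependence that RBK read from their Fig. 6 for the box therefore cannot continue to large $E_b$. Equation (25) agrees instead with the sublinear overlap exponent that they report in their Fig. 2.

*Other potentials.* Hard walls are not needed for the exponential law to fail. Consider $-\partial_x^2+x^r-fx\sigma_z-V\sigma_x$ with a fixed even $r\ge2$. Scaling by the position of the minimum, $rR_0x_0^{r-1}=f$, gives (5) with
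$$P=1,\qquad h^2=1/(fx_0^3),\qquad w=R_0+(\xi^r-1)/(rR_0).$$
As a function of $\xi^2$, $W$ has a double zero at 1 and second derivative at least $1/(4R^3)$. Properties (i)–(iii) follow, and for $a=0$ the proof used nothing else about $w$. Hence (9) holds with $a=0$, $Q=\sqrt W/|1-\xi^2|$ and no wall factor. Since $E_b\asymp x_0^r$,
$$\ln(V\tau)\asymp E_b^{1/2+1/r}.$$
Within this family, too, only the harmonic oscillator gives an exponential law.

## III. Temporal evolution

We now show that $\tau$ is the actual lifetime of selftrapping, under the hypotheses of (9). The RBK initial state is the ground state projected on one site, $(1+\sigma_z)\psi_+/\sqrt2$. Because $\sigma_z$ reverses parity, the population difference is exactly
$$p(t)=\mathrm{Re}\,\langle\sigma_z\psi_+,e^{-i\mathcal E(L-E_+)t}\sigma_z\psi_+\rangle .$$

Put $\zeta=(1-\Pi)\varphi n_\perp/\sqrt2$. Using $\sigma_zn=n\cos\vartheta-n_\perp\sin\vartheta$ with (10) and (12), we find
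$$\sigma_z\psi_+=p_0\psi_--\sqrt{1-p_0^2}\,\zeta+O(\sqrt h),\qquad \langle\psi_-,\zeta\rangle=O(\sqrt h).$$
Therefore, *uniformly for all times*,
$$p(t)=p_0^2\cos\Delta t+(1-p_0^2)\,\mathcal C(t)+O(\sqrt h),\qquad \mathcal C(t)=\mathrm{Re}\,\langle\zeta,e^{-i\mathcal E(L-E_+)t}\zeta\rangle.\tag{26}$$

By (10) and (14), $\|(L-E_+-2R_0)\zeta\|=O(\sqrt h)$. All but $O(h)$ of the spectral weight of $\mathcal C$ thus lies at frequencies above $\mathcal E$. Its average over any interval of length $t_1$ is $O(h+1/(\mathcal Et_1))$. For $1/\mathcal E\ll t_1\ll\tau$, the averaged population difference stays at $p_0^2+o(1)$ throughout $t\ll\tau$, and is reversed at $t=\tau$.

The initial decay of $\mathcal C$ can also be found. Define
$$\varsigma^2=\frac{hP(\xi_c)}{2e_0},\qquad \Omega=2\mathcal ER(\xi_c),\qquad t_c=\frac1{2p_0\mathcal E\varsigma}.$$
*As $h\to0$, uniformly in $\lambda$, in $b\le B$ and for bounded $t/t_c$,*
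$$p(t)=p_0^2+(1-p_0^2)\cos(\Omega t)\left[\operatorname{sech}\frac{t}{t_c\sqrt{\lambda+1/2}}\right]^{\lambda+1/2}+o(1).\tag{27}$$
For $\lambda=\infty$ the envelope is read as $e^{-t^2/2t_c^2}$.

It suffices to prove this along sequences on which $(\lambda+\frac12)^{-1/2}$ has a limit $\kappa$. For a polynomial $F$, put
$$X=\frac{\xi-\xi_c}\varsigma,\qquad \zeta_F=\frac{(1-\Pi)F(X)\varphi n_\perp}{\sqrt2},\qquad T=\frac{L-E_+-2R(\xi_c)}{2p_0\varsigma}.$$
We have $P(\xi_c)\asymp1-a$ and $ch\le\varsigma\asymp\varsigma_0\le C\sqrt h$.

Apply (14) to $F(X)n_\perp$. By (10), the terms containing $\beta'-e_0$, $E_+-he_0$ or a derivative of $n_\perp$ have norm $O(h\varsigma)$. The cutoff terms are exponentially small. Expanding $R$, $P$ and $\beta+ah\xi$ about $\xi_c$ gives $T\zeta_F=\zeta_{F_1}+o(1)$, where
$$F_1=XF+\frac{he_0}{p_0\varsigma}\left[XF'-\Big(1-\frac{2a\varsigma}{P(\xi_c)}X\Big)F''\right].$$

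If $\kappa=0$, then $h/\varsigma\to0$ and $F_1\to XF$. By the remark ending the proof of (10), the moments of $X$ become those of a standard Gaussian.

If $\kappa>0$, then $a\to1$, $e_0^2\sim2p_0$ and $P(\xi_c)\sim2(m+1)h/e_0$. Hence
$$F_1\to XF+2\kappa\left[XF'-(1-\kappa X)F''\right].$$
The moments of $X$ become those of $\kappa(\kappa^{-2}-U)$, where $U$ has the gamma distribution of shape $\kappa^{-2}$. The bracket is the Laguerre operator in $U$, with eigenvalues $j=0,1,\dots$. It cancels the diagonal elements $-2\kappa j$ of $X$ in the Laguerre basis.

In both cases the limit operator $T_\kappa$ is tridiagonal in the orthonormal polynomials. Its diagonal vanishes, and its off-diagonal elements are $\sqrt{(j+1)(1+\kappa^2j)}$. Their reciprocals have a divergent sum, so $T_\kappa$ is essentially self-adjoint by Carleman's criterion.

For nonreal $z$, choose a polynomial $F$ with $(T_\kappa-z)F$ arbitrarily close to 1. Then $\zeta_F$ approximates $(T-z)^{-1}\zeta$. The Stieltjes transforms of the spectral measures therefore converge, and so their Fourier transforms converge locally uniformly. Finally, the $su(1,1)$ disentangling formula [11] gives
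$$\langle1,e^{-isT_\kappa}1\rangle=(\operatorname{sech}\kappa s)^{1/\kappa^2},$$
with the value $e^{-s^2/2}$ at $\kappa=0$. Since $\Delta t_c\to0$, Eq. (27) follows.

Without its envelope, (27) is the precession of the quasiparticle in the field of a classical oscillator held at the bottom of the well. When $V\asymp E_b$, this semiclassical picture is thus accurate for $t\ll t_c$ and fails at times of order $t_c$. The collapse takes a vanishing fraction of the vibrational period $\pi/(he_0\mathcal E)$ in the harmonic limit, but a finite fraction at fixed $\lambda$. This is consistent with the loss of quiet intervals that RBK observed for the box.

## IV. Summary

We have determined the tunneling time of the two-site Pöschl-Teller polaron with relative error $O(S^{-1/2})$, uniformly in the anharmonicity and the degree of adiabaticity. Selftrapping survives every anharmonicity in this family, as RBK found. Its lifetime, however, is exponential in the binding energy only up to $E_b$ of order $\lambda\omega_0$, and is a stretched exponential with exponent $\frac12$ beyond. The collapse envelope of the fast oscillations changes from a Gaussian for the harmonic oscillator to $\operatorname{sech}^{3/2}$ for the box.

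The results are asymptotic in $E_b/\omega_0$. They do not cover the limit $p_0\to0$, where selftrapping disappears, or the shape of the revivals.
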